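\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\modA}{\operatorname{mod}A}

\title{A short construction of scattering diagrams for Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

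\begin{document}

\begin{abstract}
Treffinger attached to every Artin algebra a minimal consistent scattering diagram with values in its picture group, and identified it with Bridgeland's stability scattering diagram over $\C$. We give a short proof of this theorem. Consistency follows from one lemma on small perturbations of a stability condition. Minimality follows by representing the picture group by unitriangular integer matrices. The comparison with Bridgeland's diagram follows from a single Hall algebra identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and main result}
Scattering diagrams originate in the work of Kontsevich and Soibelman on mirror symmetry \cite{KS06}, and they became a basic tool for cluster algebras in \cite{GHKK}. Bridgeland \cite{Bri17} attached one to each quiver with relations over $\C$, labelling a wall by the class of its semistable modules in the motivic Hall algebra. The underlying wall-and-chamber structure exists in much greater generality \cite{BST,Asa}. Treffinger recently labelled its walls by elements of a picture group $G(A)$, which extends the groups of \cite{ITW,HI}. The purpose of this note is to give a short proof of his main theorem.

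\begin{theorem}[{\cite[Theorem 1.1]{Tre}}; Theorems \ref{thm:scattering} and \ref{thm:iso} below]\label{thm:main}
Let $A$ be an Artin algebra. Labelling each wall by its category of semistable modules defines a minimal consistent scattering diagram $(\Df(A),\Phi\colon\Df^1(A)\to G(A))$. When $A=\C Q/I$ for a finite quiver $Q$ and an admissible ideal $I$, this diagram is isomorphic to the stability scattering diagram.
\end{theorem}

The proof in \cite{Tre} passes through lattices of torsion classes of bounded length, their groupoids, partitioned fans and $\tau$-cluster morphism categories. None of these appears here. We keep the definitions of \cite{Tre}, including the truncation by length, and use none of its results.

\subsection*{Strategy of the proof}
A stability condition $v$ determines torsion classes $\T_v\subseteq\oT_v$ and a category $\W_v$ of semistable modules \cite{BKT}. The picture group is built from the relations
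\[
g(\T_v)\,g(\W_v)=g(\oT_v).
\]
Among modules of bounded length, $\T_v$ and $\oT_v$ are the torsion classes on the two sides of a wall through $v$. Hence the product along a path telescopes, which gives consistency. This mechanism is due to Kontsevich and Soibelman (see \cite[Section 3]{Bri17}), and it is also the guiding idea of \cite{Tre}. Our point is that Lemma \ref{lem:perturb} is the only geometric input it needs. The same relations hold in the motivic Hall algebra, which gives the comparison with Bridgeland's diagram.

\subsection*{Nontriviality in picture groups}
Minimality says that $g(\W_v)\neq1$ on every wall. In \cite{Tre} this is deduced from $\W_v\neq0$, by viewing group elements as subcategories multiplied by taking extensions. That step needs an argument, because the extension product is not cancellative: $\W_v*\W_v=\W_v$. We supply one in Section \ref{sec:picture}.

The closest earlier results separate generators of picture groups by mapping them to Hall algebras. This was done by Hanson over finite fields \cite[Appendix A]{BHK} and by B{\o}rve over algebraically closed fields \cite{Bor}; base change is treated in \cite{BHK}. We use Hanson's counting idea, but only inside the lattice of submodules of one brick, where it becomes a product of matrices. If that lattice is infinite, we replace it by a finite one using the Lefschetz principle, in the manner of Ax \cite{Ax}. This works for all Artin algebras, including those with imperfect residue fields and those containing no field. The Lefschetz principle is the only result we quote for the first assertion of Theorem \ref{thm:main}.

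\subsection*{Structure of the paper}
Section \ref{sec:setting} fixes notation. Section \ref{sec:walls} describes the wall-and-chamber structure near a point. Section \ref{sec:picture} defines the picture group and separates its wall elements. The two assertions of Theorem \ref{thm:main} are proved in Sections \ref{sec:scattering} and \ref{sec:iso}.

\section{Setting and background}\label{sec:setting}

\subsection{Notation}
Throughout, $A$ is an Artin algebra, which we may assume basic, and $\modA$ is the category of finitely generated right modules. We write $1=e_1+\dots+e_n$ as a sum of primitive orthogonal idempotents, with corresponding simple modules $S(1),\dots,S(n)$. The class $[M]\in\mathbb{Z}^n_{\geq0}$ lists the composition multiplicities of $M$. For $v\in\R^n$ we put $v(M)=\langle v,[M]\rangle$. Subcategories are full and closed under isomorphisms. For $\ell\geq1$, we denote by $\X^\ell$ the subcategory of modules in $\X$ of length at most $\ell$.

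\subsection{Stability conditions and torsion classes}
Following \cite{Kin,BKT}, we set
\begin{align*}
\T_v&=\{M\mid v(N)>0\text{ for every nonzero quotient $N$ of $M$}\},\\
\oT_v&=\{M\mid v(N)\geq0\text{ for every quotient $N$ of $M$}\},\\
\W_v&=\{M\in\oT_v\mid v(M)=0\}.
\end{align*}
Thus $\W_v$ is the category $\operatorname{mod}^{ss}_vA$ of $v$-semistable modules. The next lemma is well known; see \cite[Section 3]{BKT}.

\begin{lemma}\label{lem:torsion}
Let $v\in\R^n$ and $M\in\modA$.
\begin{enumerate}
\item Among the submodules $L\subseteq M$ maximising $v(L)$ there is a smallest one, $t_vM$. It is preserved by all automorphisms of $M$.
\item A submodule $K\subseteq M$ satisfies $K\in\T_v$ and $M/K\in\W_v$ if and only if $M\in\oT_v$ and $K=t_vM$.
\item $\W_v$ is closed under extensions, and under images and cokernels of endomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The submodules of $M$ have finitely many classes, so maximisers exist. They are closed under intersection, because $v(L\cap L')+v(L+L')=v(L)+v(L')$. Hence a shortest maximiser is contained in all the others.

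(2) If $M\in\oT_v$, then $M$ is a maximiser, so $v(M/t_vM)=0$ and $M/t_vM\in\W_v$. Proper submodules of $t_vM$ are not maximisers, so $t_vM\in\T_v$. Conversely, let $K\in\T_v$ and $M/K\in\W_v$. For every $L\subseteq M$,
\begin{equation}\label{eq:sub}
v(L)=v(L\cap K)+v\bigl((L+K)/K\bigr)\leq v(L\cap K)\leq v(K),
\end{equation}
and the last inequality is strict unless $K\subseteq L$. So $K=t_vM$. As $v(M)=v(K)$ is the maximum, $M\in\oT_v$.

(3) If $K$ and $M/K$ lie in $\W_v$, then \eqref{eq:sub} still holds and $v(K)=v(M)=0$, so $M\in\W_v$. The image of an endomorphism of $M\in\W_v$ is both a submodule and a quotient of $M$, so $v$ vanishes on it. Hence the image and the cokernel are quotients of $M$ on which $v$ vanishes, and they lie in $\W_v$.
\end{proof}

The \emph{Harder--Narasimhan polytope} $P(M)$ is the convex hull of the classes of the submodules of $M$ \cite{BKT}. Its coordinatewise largest point is $[M]$. We have $M\in\oT_v$ if and only if $v$ attains its maximum on $P(M)$ at $[M]$, and $M\in\T_v$ if and only if it does so only there. Call $M$ and $M'$ \emph{similar} if $P(M')=c\,P(M)$ for some $c>0$. Then for every $v$, each of $\T_v$, $\oT_v$, $\W_v$ contains both of two similar modules or neither.

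These definitions, and Lemma \ref{lem:torsion} with its proof, also apply to finite-dimensional representations $X=(X_i)$ of a quiver with vertices $1,\dots,n$ over any field. In that case we take
\begin{equation}\label{eq:class}
[X]=(\dim X_1/s_1,\dots,\dim X_n/s_n)
\end{equation}
for fixed positive integers $s_i$. In particular, a representation can be similar to an $A$-module.

\subsection{The Lefschetz principle}
We use the following consequence of the compactness theorem and of the completeness of the theory of algebraically closed fields of given characteristic.

\begin{theorem}[{\cite[Section 2.2]{Mar}}]\label{thm:lefschetz}
A first-order sentence in the language of rings that holds in some algebraically closed field holds in $\overline{\F}_p$ for some prime $p$.
\end{theorem}

\section{Wall-and-chamber structures}\label{sec:walls}

In this section we recall the cone complexes $\Df(A)$ and $\Df_\ell(A)$, and we describe how the truncated torsion classes change near a point.

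\subsection{Cones and walls}
Two vectors $v,v'$ are \emph{TF-equivalent} if $\T_v=\T_{v'}$ and $\oT_v=\oT_{v'}$ \cite{Asa}. They are \emph{$\ell$-TF-equivalent} if these equalities hold for modules of length at most $\ell$. The sets of equivalence classes are denoted by $\Df(A)$ and $\Df_\ell(A)$. Classes of codimension $0$ are called \emph{chambers}.

As in \cite{Asa}, each class is a convex cone. Indeed, let $v,v'$ be equivalent and let $w=av+bv'$ with $a,b>0$. Clearly $\T_v\subseteq\T_w$. If $M\notin\T_v$, take a shortest quotient $N\notin\T_v$. Its proper quotients lie in $\T_v=\T_{v'}$, so $v(N)\leq0$ and $v'(N)\leq0$. Hence $M\notin\T_w$. The same argument applies to $\oT$ and to the truncations.

By Lemma \ref{lem:torsion}(2), $\W_v$ consists of the modules in $\oT_v$ having no nonzero submodule in $\T_v$. So $\W_v$ is constant on each cone $\df\in\Df(A)$, and we write $\W_\df$ for it. Likewise $\W_v^\ell$ is constant on each cone of $\Df_\ell(A)$. A \emph{wall} is a cone $\df\in\Df(A)$ of codimension $1$ with $\W_\df\neq0$, and $\Df^1(A)$ is the set of walls.

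\begin{remark}
Walls carry nonzero semistable modules in \cite{Bri17} and \cite[Section 4]{Tre} as well, but this does not follow from having codimension $1$. For the Kronecker quiver with three arrows, walls are dense in a sector \cite[Section 1]{Bri17}. An irrational ray inside that sector is a TF-equivalence class with $\W_\df=0$. Such cones contribute nothing to products, and our paths are allowed to cross them.
\end{remark}

\subsection{Perturbing a stability condition}
The following lemma may be compared with the description of TF-equivalence by normal fans in \cite{AI}.

\begin{lemma}\label{lem:perturb}
Fix $v\in\R^n$ and $\ell\geq1$. The following hold for all $w$ close enough to $v$.
\begin{enumerate}
\item If $w(N)>0$ for all nonzero $N\in\W_v^\ell$, then $\T_w^\ell=\oT{}_w^\ell=\oT{}_v^\ell$ and $\W_w^\ell=0$.
\item If $w(N)<0$ for all nonzero $N\in\W_v^\ell$, then $\T_w^\ell=\oT{}_w^\ell=\T_v^\ell$ and $\W_w^\ell=0$.
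\item If $w(N)=0$ for all $N\in\W_v^\ell$, then $\T_w^\ell=\T_v^\ell$ and $\oT{}_w^\ell=\oT{}_v^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modules of length at most $\ell$ have finitely many classes. So for $w$ close to $v$, the sign of $w(N)$ equals that of $v(N)$ for every such module $N$ with $v(N)\neq0$. This gives
\[
\T_v^\ell\subseteq\T_w^\ell\subseteq\oT{}_w^\ell\subseteq\oT{}_v^\ell .
\]
It remains to place a module $M\in\oT{}_v^\ell\setminus\T_v^\ell$. It has at least one nonzero quotient on which $v$ vanishes, and every such quotient lies in $\W_v^\ell$. On all its other nonzero quotients, $w$ is positive. Therefore $M\in\T_w$ in case (1), $M\notin\oT_w$ in case (2), and $M\in\oT_w\setminus\T_w$ in case (3). Finally, $\T_w^\ell=\oT{}_w^\ell$ forces $\W_w^\ell=0$, because $\T_w\cap\W_w=0$.
\end{proof}

Call $v$ \emph{$\ell$-regular} if the classes of the modules in $\W_v^\ell$ span a space of dimension at most $1$, and \emph{regular} if this holds for every $\ell$. The classes of the modules in $\W_\df$ are orthogonal to $\df$. Hence all points of cones of $\Df(A)$ of codimension at most $1$ are regular, and $\W_\df=0$ for a chamber $\df$.

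\begin{corollary}\label{cor:regular}
A vector $v$ is $\ell$-regular if and only if its cone in $\Df_\ell(A)$ has codimension at most $1$. In this case $\T_v^\ell$ and $\oT{}_v^\ell$ are torsion classes of chambers of $\Df_\ell(A)$.
\end{corollary}

\begin{proof}
The cone of $v$ lies in the subspace orthogonal to the classes of $\W_v^\ell$. By Lemma \ref{lem:perturb}(3), it contains a neighbourhood of $v$ in that subspace. This proves the first claim, and shows that $w$ lies in a chamber whenever $\W^\ell_w=0$. For the second claim, apply parts (1) and (2) to $w=v\pm\varepsilon(1,\dots,1)$.
\end{proof}

\section{Picture groups for Artin algebras}\label{sec:picture}

In this section we define $G(A)$ and show that a wall element determines its semistable category.

\subsection{The picture group}

\begin{definition}\label{def:group}
The group $G_\ell(A)$ has one generator $g(\X)$ for each subcategory $\X$ of the form $\T_v^\ell$, $\oT{}_v^\ell$ or $\W_v^\ell$ with $v$ an $\ell$-regular vector. Its relations are
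\begin{equation}\label{eq:rel}
g(\T_v^\ell)\,g(\W_v^\ell)=g(\oT{}_v^\ell)\qquad\text{for all $\ell$-regular $v$.}
\end{equation}
\end{definition}

Equal subcategories give the same generator. A vector in a chamber yields the relation $g(0)=1$. By Corollary \ref{cor:regular}, Definition \ref{def:group} is the presentation by chambers and walls of $\Df_\ell(A)$ used in \cite[Sections 5.2 and 6.2]{Tre}.

For $m\geq\ell$, an $m$-regular vector is $\ell$-regular. So $g(\X)\mapsto g(\X^\ell)$ takes relations to relations and defines a homomorphism $G_m(A)\to G_\ell(A)$. The \emph{picture group} of $A$ is
\[
G(A)=\varprojlim G_\ell(A).
\]
For regular $v$, we write $g(\T_v)$ and $g(\W_v)$ for the elements of $G(A)$ with components $g(\T_v^\ell)$ and $g(\W_v^\ell)$.

\begin{theorem}\label{thm:separate}
Let $v,w$ be regular. Then $g(\W_v)=g(\W_w)$ in $G(A)$ only if $\W_v=\W_w$. In particular, $g(\W_v)\neq1$ whenever $\W_v\neq0$.
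\end{theorem}

\subsection{Unitriangular representations}
The theorem rests on a finite substitute for the lattice of submodules of a brick, that is, of a module whose endomorphism ring is a division ring.

\begin{proposition}\label{prop:model}
Let $B$ be a brick. There are a finite poset $\Lambda$, with least element $\hat0$ and greatest element $\hat1$, and modules $X_{LN}\in\modA$ for $L\leq N$ in $\Lambda$, with the following properties.
\begin{enumerate}
\item $X_{LL}=0$ for all $L$, and $X_{\hat0\hat1}\cong B^c$ for some $c\geq1$.
\item Let $v\in\R^n$ and $L\leq N$. The number of $K\in[L,N]$ with $X_{LK}\in\T_v$ and $X_{KN}\in\W_v$ is $1$ if $X_{LN}\in\oT_v$, and $0$ otherwise.
\end{enumerate}
\end{proposition}

If $B$ has finitely many submodules, this is Lemma \ref{lem:torsion}(2), with $\Lambda$ the lattice of submodules and $X_{LN}=N/L$. Before treating the general case, we deduce the theorem.

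\begin{proof}[Proof of Theorem \ref{thm:separate}]
Suppose that $\W_v\not\subseteq\W_w$, and let $B$ be a shortest module in $\W_v\setminus\W_w$. Then $B$ is a brick. Otherwise some endomorphism would have image and cokernel shorter than $B$. By Lemma \ref{lem:torsion}(3), both would lie in $\W_v$, hence in $\W_w$, and then $B\in\W_w$. By the same lemma, $B^c\in\W_v\setminus\W_w$ for every $c\geq1$.

Apply Proposition \ref{prop:model}, and let $\ell$ bound the lengths of the finitely many modules $X_{LN}$. For each generator $g(\X)$ of $G_\ell(A)$, define a $\Lambda\times\Lambda$ matrix by
\[
\rho(\X)_{LN}=
\begin{cases}
1&\text{if $L\leq N$ and $X_{LN}\in\X$,}\\
0&\text{otherwise.}
\end{cases}
\]
This matrix is unitriangular by property (1), so it is invertible over $\mathbb{Z}$. Property (2) says exactly that these matrices satisfy \eqref{eq:rel}. Hence $\rho$ is a representation of $G_\ell(A)$. The $(\hat0,\hat1)$ entry is $1$ in $\rho(\W_v^\ell)$ and $0$ in $\rho(\W_w^\ell)$, so $g(\W_v)\neq g(\W_w)$. For the last assertion take $w=(1,\dots,1)$.
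\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The centre $Z$ of $A$ acts on $B$ through an Artinian domain, that is, through a field $k$. Choose finitely many generators of each $Z$-module $e_iAe_j$, and let $\Gamma$ be the quiver with one arrow $i\to j$ for each of them. An $A$-module $M$ on which $Z$ acts through $k$ is then a $k$-representation $(Me_i)$ of $\Gamma$, and its submodules are its subrepresentations. Put $s_i=\dim_kS(i)$ if $Z$ acts on $S(i)$ through $k$, and $s_i=1$ otherwise. Then \eqref{eq:class} gives the class of every such $M$. We use the same $s_i$ for representations of $\Gamma$ over every field.

\smallskip
\emph{Step 1. Every subquotient $X$ of $\overline B=\overline k\otimes_kB$ is similar to an $A$-module, which can be taken to be a power of $B$ when $X=\overline B$.}

Choose one subrepresentation of $X$ for each dimension vector that occurs. This is a finite list, so $X$ and all the chosen subrepresentations are defined over a finite extension $k'$ of $k$, say of degree $c$. Write $X=\overline k\otimes_{k'}X'$ with $X'$ a subquotient of $k'\otimes_kB$. Then $X'$ is an $A$-module with a commuting action of $k'$, and $X'\cong B^c$ when $X=\overline B$.

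A $k'$-stable submodule $Y\subseteq X'$ has class $c\,[\overline k\otimes_{k'}Y]$ as an $A$-module. By the choice of $k'$, this gives $c\,P(X)\subseteq P(X')$. For each $v$, the submodule $t_vX'$ is $k'$-stable by Lemma \ref{lem:torsion}(1), since nonzero elements of $k'$ act as automorphisms. So every linear form attains its maximum on $P(X')$ at a point of $c\,P(X)$. Hence $P(X')=c\,P(X)$.

\smallskip
\emph{Step 2. Passage to $\overline\F_p$.}

Call the set of dimension vectors of the subrepresentations of $X$ the \emph{type} of $X$. It determines $P(X)$. Let $\sigma$ be the type of $\overline B$, and let $\Sigma$ be the finite set of types of its subquotients. Consider the statement:
\begin{quote}
there is a representation of $\Gamma$ of type $\sigma$ all of whose subquotients have type in $\Sigma$.
\end{quote}
This is a first-order sentence in the language of rings. Indeed, $\sigma$ fixes the dimension vector, so the representation is a tuple of matrices of fixed sizes. Subspaces are column spaces of square matrices, and their inclusions, dimensions and stability under the arrows are first-order conditions.

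The sentence holds in $\overline k$. By Theorem \ref{thm:lefschetz}, it holds in some $\overline\F_p$; let $C$ be a representation witnessing it. By Step 1, every subquotient of $C$ is similar to an $A$-module, and $C$ is similar to a power of $B$.

\smallskip
\emph{Step 3. The finite poset.}

The matrices of $C$ have entries in a finite field $\F_q$. Raising coordinates to the $q$-th power defines a permutation $F$ of the subrepresentations of $C$, which preserves inclusions and dimension vectors. Let $\Lambda$ be the poset of subrepresentations fixed by $F$. It contains $0$ and $C$. It is finite, since the reduced echelon basis of a fixed subspace has entries in $\F_q$. For $L\leq N$ in $\Lambda$, choose an $A$-module $X_{LN}$ similar to $N/L$, taking a power of $B$ for $C/0$. Then (1) holds.

By Lemma \ref{lem:torsion}(2), there is a subrepresentation $K$ between $L$ and $N$ with $K/L\in\T_v$ and $N/K\in\W_v$ precisely when $N/L\in\oT_v$, and it is then unique. Since $F$ fixes $L$ and $N$, the subrepresentation $F(K)$ has the same properties. Hence $F(K)=K$, that is, $K\in\Lambda$. Replacing each subquotient by the similar $A$-module gives (2).
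\end{proof}

\begin{remark}
The integer $\ell$ in the proof of Theorem \ref{thm:separate} may exceed the length of $B$. This is harmless, because Theorem \ref{thm:main} concerns the limit $G(A)$. We make no claim about minimality at each fixed level $\ell$.
\end{remark}

\section{The torsion scattering diagram}\label{sec:scattering}

In this section we prove the first assertion of Theorem \ref{thm:main}. Define
\[
\Phi\colon\Df^1(A)\to G(A),\qquad\Phi(\df)=g(\W_\df).
\]

\begin{definition}\label{def:generic}
A smooth path $\gamma\colon[0,1]\to\R^n$ is \emph{generic} if $\W_{\gamma(0)}=\W_{\gamma(1)}=0$, every $\gamma(t)$ is regular, and $\langle\gamma'(t),[M]\rangle\neq0$ for every nonzero $M\in\W_{\gamma(t)}$. By regularity the sign of this number does not depend on $M$. We denote it by $\epsilon(t)$.
\end{definition}

The $\Df(A)$-generic paths of \cite{Tre} have endpoints in chambers, meet only cones of codimension at most $1$, and cross those of codimension $1$ transversally. They are therefore generic in our sense. For such a path, $\W_{\gamma(t)}\neq0$ exactly when $\gamma(t)$ lies on a wall.

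The wall-crossing product of a generic path is
\[
g_\gamma=\prod_{t\,:\,\W_{\gamma(t)}\neq0}g(\W_{\gamma(t)})^{\epsilon(t)},
\]
with $t$ increasing from left to right. It is \emph{well defined} if each set $S_\ell=\{t\mid\W^\ell_{\gamma(t)}\neq0\}$ is finite. In that case the finite products over the sets $S_\ell$, taken in $G_\ell(A)$, are compatible because $g(0)=1$. They form the element $g_\gamma\in G(A)$. The diagram is \emph{consistent} if $g_\gamma$ is always well defined and depends only on the endpoints of $\gamma$. It is \emph{minimal} if $\Phi(\df)\neq1$ for every wall $\df$.

\begin{theorem}\label{thm:scattering}
For every generic path $\gamma$, the product $g_\gamma$ is well defined and
\[
g_\gamma=g(\T_{\gamma(0)})^{-1}\,g(\T_{\gamma(1)}).
\]
The scattering diagram $(\Df(A),\Phi)$ is consistent and minimal.
\end{theorem}

\begin{proof}
Fix $\ell$ and $t\in[0,1]$, and put $v=\gamma(t)$. If $t\notin S_\ell$, all hypotheses of Lemma \ref{lem:perturb} hold vacuously. So every $s$ near $t$ satisfies $s\notin S_\ell$ and $\T^\ell_{\gamma(s)}=\T_v^\ell$.

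If $t\in S_\ell$, the nonzero classes of $\W_v^\ell$ are positive multiples of one vector $d$. For $s\neq t$ near $t$, the number $\langle\gamma(s),d\rangle$ has the sign of $\epsilon(t)(s-t)$. By Lemma \ref{lem:perturb}, we get $s\notin S_\ell$ and
\[
\T^\ell_{\gamma(s)}=
\begin{cases}
\T_v^\ell&\text{if }\epsilon(t)(s-t)<0,\\
\oT{}_v^\ell&\text{if }\epsilon(t)(s-t)>0.
\end{cases}
\]

Thus $S_\ell$ has no accumulation point in $[0,1]$, so it is finite. The function $s\mapsto g(\T^\ell_{\gamma(s)})$ is locally constant outside $S_\ell$. By \eqref{eq:rel}, it is multiplied on the right by $g(\W^\ell_{\gamma(t)})^{\epsilon(t)}$ when $s$ passes $t\in S_\ell$. This proves the formula in every $G_\ell(A)$, and hence consistency. Minimality is Theorem \ref{thm:separate}.
\end{proof}

\section{Comparison with the stability scattering diagram}\label{sec:iso}

In this section $A=\C Q/I$ with $Q$ finite and $I$ admissible. We recall what we need about Hall algebras and then prove the second assertion of Theorem \ref{thm:main}.

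\subsection{Motivic Hall algebras}
Let $\M$ be the stack of $A$-modules. The motivic Hall algebra $H(A)$ is spanned by classes of finite type stacks over $\M$ with affine stabilisers. Its scalars are extended along a ring homomorphism $\Upsilon\colon K(\mathrm{St}/\C)\to\C(t)$. It is graded by the length of modules. Let $H_\ell(A)$ be its quotient by the part of degree greater than $\ell$, and let $\hat H(A)=\varprojlim H_\ell(A)$. The following facts are part of the construction; see \cite{Bri12} and \cite[Section 5]{Bri17}.

\begin{itemize}
\item[(H1)] An open substack $\X\subseteq\M$ has a class $1_\X\in\hat H(A)$, whose image in $H_\ell(A)$ depends only on $\X^\ell$. If $0\in\X$, then $1_\X$ has constant term $1$ and is invertible.
\item[(H2)] The product $1_\X*1_\Y$ is the class of the stack of pairs $K\subseteq M$ with $K\in\X$ and $M/K\in\Y$. Its structure map $(K\subseteq M)\mapsto M$ is representable.
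\item[(H3)] Two stacks over $\M$ have the same class if there is a representable morphism between them, over $\M$, inducing an equivalence on the groupoids of $\C$-points.
\item[(H4)] Taking the fibre over a module $M$ and applying $\Upsilon$ defines a linear map $\hat H(A)\to\C(t)$. It sends $1_\X$ to $1$ if $M\in\X$, and to $0$ otherwise.
\end{itemize}

Having a quotient of a given class is a closed condition, since Grassmannians are projective. Hence $\T_v$, $\oT_v$ and $\W_v$ are open substacks. The stability scattering diagram of \cite[Section 6]{Bri17} carries the element $1_{\W_v}$ at a general point $v$ of a wall. As in \cite[Section 8.2]{Tre}, we regard it as the pair $(\Df(A),\hat\Phi)$ with $\hat\Phi(\df)=1_{\W_\df}$.

\subsection{The isomorphism}
An isomorphism between the two diagrams means, as in \cite[Section 8.2]{Tre}, that $\Phi(\df)\mapsto\hat\Phi(\df)$ is a bijection between the sets of labels which is compatible with the group operations. We prove that this bijection is the restriction of a group homomorphism.

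\begin{theorem}\label{thm:iso}
There is a homomorphism $\Psi\colon G(A)\to\hat H(A)^\times$ with $\Psi(g(\W_v))=1_{\W_v}$ for every regular $v$. It restricts to a bijection $\operatorname{Im}\Phi\to\operatorname{Im}\hat\Phi$. For every generic path, it sends $g_\gamma$ to the corresponding ordered product of the elements $1_{\W_{\gamma(t)}}^{\epsilon(t)}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:torsion}(2), forgetting $K$ maps the stack of pairs $K\subseteq M$ with $K\in\T_v$ and $M/K\in\W_v$ to the open substack $\oT_v$. This map is an equivalence on $\C$-points, because $K$ must be $t_vM$ and isomorphisms respect $t_v$. So (H2) and (H3) give the familiar torsion pair identity
\[
1_{\T_v}*1_{\W_v}=1_{\oT_v}.
\]
By (H1), sending $g(\X^\ell)$ to the image of $1_\X$ therefore defines homomorphisms $\Psi_\ell\colon G_\ell(A)\to H_\ell(A)^\times$. They commute with the transition maps, and we let $\Psi$ be their limit.

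Then $\Psi\circ\Phi=\hat\Phi$, so $\Psi$ maps $\operatorname{Im}\Phi$ onto $\operatorname{Im}\hat\Phi$. If $\hat\Phi(\df)=\hat\Phi(\df')$, then $\W_\df=\W_{\df'}$ by (H4), and hence $\Phi(\df)=\Phi(\df')$. This proves the bijection. The last assertion holds at each level $\ell$, where the products are finite, and therefore in the limit.
\end{proof}

Theorems \ref{thm:scattering} and \ref{thm:iso} together prove Theorem \ref{thm:main}.

\begin{remark}
With the conventions of \cite{Bri17}, the product attached to $\gamma$ is $\Psi(g_\gamma)^{-1}$, since both the order and the signs are reversed there. Neither Theorem \ref{thm:iso} nor \cite{Tre} asserts that the two ambient groups are isomorphic.
\end{remark}

\end{document}
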